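# Smeared versus pointlike branes in AdS flux compactifications

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study whether the D3-branes that support smeared non-BPS AdS₄ vacua can be localised at points. Blåbäck et al. showed that they cannot if the three-form flux stays imaginary anti-self-dual, and left general fluxes open. We prove that they cannot for any fluxes and any axio-dilaton, however singular at the source, without assuming an isometry or the usual near-brane power laws. On any shell that is round up to a bounded distortion, the enclosed D3 charge obeys $Q^2\le CL^2V$, where $L$ is the AdS radius and $V$ is the contribution of the shell to the squared Planck mass. A point is surrounded by infinitely many such shells, so it carries no charge when the Planck mass is finite. We also bound the depth of a D$p$-brane throat in AdS$_{p+1}$ for $p=2,3,4$, with explicit constants and independently of what resolves the source. Exact solutions show that the D3 bounds scale optimally, and that pointlike sources do occur for every other $p$ between 2 and 6.

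## 1 Introduction

Flux vacua are often constructed with their D-branes and orientifold planes spread uniformly over the internal space. For BPS Minkowski vacua the sources can afterwards be localised [1, 2]. In [1], Blåbäck, Danielsson, Junghans, Van Riet, Wrase and Zagermann also examined a non-BPS AdS$_4\times S^3\times S^3$ vacuum with smeared D3-branes [3]. They found that no localised solution exists if the relation $F_3=e^{-\phi}\star_6H$ is kept. They expected the same for a general Ansatz, but did not prove it.

Later work showed that the restriction on the flux matters. For the D6-brane version of the problem, an $SO(3)$-invariant analysis left room for solutions with a divergent $H$-flux density [4]. Localised AdS₇ solutions of this kind do exist [5], and their branes can polarise [6]. For anti-D3-branes with the usual boundary conditions, global arguments likewise imply divergent fluxes [7], which does not exclude a solution. The AdS₄ vacuum itself has been studied with the branes still smeared over one $S^3$, and the fully localised problem was left open there [8]. Perturbative localisation, now available to second order for O6-planes [9], does not reach the region close to a source.

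There are physical reasons to expect a D3-brane throat to end. Non-BPS flux is a relevant perturbation of AdS$_5\times S^5$ and should lead to polarisation [10]. Moreover, the warp factor of AdS₅ has a minimum when the slices are AdS₄ [11]. Both arguments start from a particular throat geometry. They do not rule out a pointlike solution in which singular fluxes balance the curvature or change the near-brane exponents.

In this paper we rule out such solutions using the full non-linear equations. The fluxes and the axio-dilaton are arbitrary. What we must assume is that the source is geometrically a point, and we treat two independent ways of saying so. The first asks only for a finite Planck mass and a bounded distortion of the ten-dimensional conformal structure around the source. The second asks for a regular unwarped metric and leaves the warp factor free.

Our main tool is a lower bound on a weighted scalar curvature of the internal space. The relevant metric is the one used in [12], where energy conditions were turned into lower bounds on a weighted Ricci tensor. D-brane singularities satisfy those bounds. The scalar bound is strictly positive in AdS, and this allows us to apply Gromov's cube inequality [13] in its weighted form [14]. Cube inequalities were combined with the Einstein constraints in [15] to prove the existence of black holes, and were used in [14] to exclude horn singularities of non-negative scalar curvature. To our knowledge, the application to flux vacua and the resulting bounds on the charge are new.

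Section 2 collects the equations. Section 3 bounds the depth of D$p$-brane throats, and section 4 contains the main result. Section 5 tests the bounds on exact solutions, and section 6 discusses what remains possible.

## 2 Type II supergravity

We work in Einstein frame with the conventions of [1]. The Einstein equation reads

$$
\begin{aligned}
R_{ab}={}&\tfrac12\partial_a\phi\,\partial_b\phi+e^{-\phi}\left(\tfrac12|H|^2_{ab}-\tfrac18g_{ab}|H|^2\right)\\
&+\sum_{m\le5}\frac{e^{\frac{5-m}{2}\phi}}{1+\delta_{m5}}\left(\tfrac12|F_m|^2_{ab}-\tfrac{m-1}{16}g_{ab}|F_m|^2\right)+\tfrac12\left(T^{loc}_{ab}-\tfrac18g_{ab}T^{loc}\right).
\end{aligned}\tag{2.1}
$$

Spacetime-filling D$p$-branes and anti-D$p$-branes have $T^{loc}_{\mu\nu}=-\rho\,g_{\mu\nu}$ with $\rho\ge0$. We call a region *regular* if the fields are smooth there and solve (2.1) with a smooth $\rho\ge0$, which may vanish. All our estimates take place in regular regions. Elsewhere there may be orientifold planes, other branes or stringy corrections.

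We write a general warped AdS$_{p+1}$ metric, with $2\le p\le6$, as

$$
ds^2_{10}=e^{2A}\left(ds^2_{AdS_{p+1}}+\bar g_{ij}\,dy^idy^j\right).\tag{2.2}
$$

The AdS factor has radius $L$, the internal dimension is $n=9-p$, and all fields respect the AdS isometries. Bars refer to $\bar g$. This metric depends only on the ten-dimensional conformal structure, so it is the same in string frame. Up to a universal constant, a region $\Omega$ contributes

$$
V(\Omega)=\int_\Omega\sqrt{\bar g}\;e^{8A}\tag{2.3}
$$

to the coefficient of the lower-dimensional Einstein–Hilbert term.

With $\Lambda=-p/L^2$ and $E=\bar\nabla^2A+8(\bar\partial A)^2$, the Ricci tensor is

$$
R_{\mu\nu}=(\Lambda-E)\,g^{AdS}_{\mu\nu},\qquad
R_{ij}=\bar R_{ij}-8\bar\nabla_i\partial_jA+8\,\partial_iA\,\partial_jA-E\,\bar g_{ij}.\tag{2.4}
$$

Let $\varepsilon=R_{ab}v^av^b+\frac12R_{10}$, where $v$ is a unit timelike vector along AdS. By (2.1) this is the energy density. It is a sum of $\rho/2$ and of squares of the field strength components and the dilaton gradient, so $\varepsilon\ge0$ in a regular region. Inserting (2.4) gives the Hamiltonian constraint

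$$
\bar R-16\bar\nabla^2A-56(\bar\partial A)^2=\frac{p(p-1)}{L^2}+2e^{2A}\varepsilon .\tag{2.5}
$$

For $p=3$ we need two more equations of type IIB supergravity. The symmetries force $H$, $F_1$ and $F_3$ to be internal, and $F_5=(1+\star_{10})F$ with $F$ an internal five-form. Set $u=e^{8A}$, so that $\bar\nabla^2u=8uE$. The external part of (2.1) becomes

$$
\bar\nabla^2u+\frac{24}{L^2}u=2|F|^2_{\bar g}+u^{1/2}\left(e^{-\phi}|H|^2_{\bar g}+e^{\phi}|F_3|^2_{\bar g}\right)+2e^{10A}\rho ,\tag{2.6}
$$

and the full trace of (2.1) is

$$
R_{10}=\tfrac12(\partial\phi)^2+\tfrac12e^{2\phi}|F_1|^2+\tfrac14e^{-\phi}|H|^2+\tfrac14e^{\phi}|F_3|^2+\tfrac12\rho\ \ge0 .\tag{2.7}
$$

## 3 Throats with an AdS worldvolume

In this section we show that $\bar g$ cannot be much larger than $L$ in all directions at once. We then apply this to the region near a D$p$-brane.

### 3.1 The cube inequality

By a cube we mean a smooth copy of $[-1,1]^n$ with an arbitrary Riemannian metric. Let $\ell_i$ be the distance, within the cube, between its $i$th pair of opposite faces. Suppose that $n\le7$ and that, for some smooth function $f$ and constant $\sigma>0$,

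$$
S\equiv R-2\nabla^2f-\tfrac78(\partial f)^2\ge\sigma\tag{3.1}
$$

on the cube. Then

$$
\sum_{i=1}^n\frac{\pi^2}{\ell_i^2}\ge\frac{\sigma}{4\kappa},\qquad\kappa=\frac{9-n}{8-n}.\tag{3.2}
$$

This is the case $\mu=7/8$ of Theorem 3.2 in [14], which credits an earlier proof to Bi. For completeness we recall the Dirac operator proof of [13, 14].

Suppose (3.2) fails, and choose $a_i>\pi/\ell_i$ with $\kappa\sum a_i^2<\sigma/4$. Smoothing the distance from a face gives functions $x_i$ with $|\partial x_i|<1$ and $\pm x_i>\pi/(2a_i)$ on the faces $y_i=\pm1$. Extend them to $\mathbb R^n$ so that the latter inequality holds wherever $\pm y_i\ge1$, and so that $x_i$ is a fixed multiple of $y_i$ far away. Extend $f$ with compact support. Extend the metric so that it is constant far away and large enough outside the cube to keep $|\partial x_i|\le1$. Then $S$ is bounded below on $\mathbb R^n$.

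Let $h_i(x)$ be an odd increasing function that follows $a_i\tan(a_ix)$ until it is very large, and then bends over to have slope one for $|x|\ge\pi/(2a_i)$. We can arrange that $h_i^2-h_i'\ge-a_i^2$ everywhere, and that $h_i^2-h_i'$ is as large as we like for $|x|\ge\pi/(2a_i)$. Outside the cube at least one $x_i$ lies in this range. The functions $\psi_i=h_i(x_i)$ therefore satisfy

$$
\tfrac14S+\kappa\sum_i\left(\psi_i^2-|\partial\psi_i|\right)>0\quad\text{on all of }\mathbb R^n.\tag{3.3}
$$

Now consider $\mathcal B=D+\sum\psi_i\Gamma_i$ on the spinors of $T\mathbb R^n\oplus\mathbb R^n$. Here $D$ is the Dirac operator and the $\Gamma_i$ are Hermitian gamma matrices for the second summand. For a flat metric and $\psi_i\propto y_i$, this is the supercharge of the supersymmetric oscillator, which has index $\pm1$. A compactly supported deformation of the metric and a bounded change of $\psi_i$ preserve the index. Hence $\mathcal B$ has a normalisable zero mode $s$, and

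$$
0=\int|\mathcal Bs|^2\ge\int|Ds|^2+\int\sum_i\left(\psi_i^2-|\partial\psi_i|\right)|s|^2.\tag{3.4}
$$

The Lichnerowicz formula and an integration by parts give

$$
\int|Ds|^2=\int\left|\nabla s-\tfrac12df\otimes s\right|^2+\tfrac14\int\left(S-\tfrac18(\partial f)^2\right)|s|^2.\tag{3.5}
$$

Put $\alpha=|Ds|$ and $\beta=\frac12|\partial f||s|$. Taking the gamma trace shows that the first integrand on the right is at least $(\alpha-\beta)^2/n$. By Cauchy–Schwarz,

$$
\frac{(\alpha-\beta)^2}{n}+\frac{\alpha^2}{8-n}\ge\frac{\beta^2}{8}.
$$

So $\kappa\int|Ds|^2\ge\frac14\int S|s|^2$. Together with (3.4) this contradicts (3.3), which proves (3.2).

We now return to supergravity. The left hand side of (2.5) is exactly $S$ for the metric $\bar g$ and $f=8A$. We may therefore take $\sigma=p(p-1)/L^2$. Since $\kappa=p/(p-1)$, every cube in a regular region obeys

$$
\boxed{\ \sum_{i=1}^{9-p}\frac{\pi^2}{\ell_i^2}\ge\frac{(p-1)^2}{4L^2}\ }\tag{3.6}
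$$

with distances measured in $\bar g$. The warp factor, the dilaton, the fluxes and all derivatives of the metric have dropped out.

### 3.2 The depth of a throat

Near a stack of D$p$-branes with charge radius $r_0$, the usual behaviour is $\bar g\simeq(r_0/r)^{7-p}(dr^2+r^2d\Omega_{8-p}^2)$. We need only one side of this relation, and only up to a factor. Suppose that a regular region $r_1\le r\le r_2$ has

$$
\bar g\ge K^{-2}\left(\frac{r_0}{r}\right)^{7-p}\left(dr^2+r^2d\Omega^2_{8-p}\right)\tag{3.7}
$$

as quadratic forms, with $r_2\ge2r_1$. The part $r\le2r_1$ contains a coordinate cube of side $r_1/\sqrt n$, for which $\ell_i^2\ge K^{-2}(r_0/2r_1)^{7-p}\,r_1^2/n$. Then (3.6) gives

$$
r_1^{5-p}\ge\frac{(p-1)^2}{2^{9-p}(9-p)^2\pi^2}\,\frac{r_0^{7-p}}{K^2L^2}.\tag{3.8}
$$

For $p=3$ we can do better. In the coordinate $w=r_0^2/r$, the right hand side of (3.7) is $K^{-2}$ times the flat metric on $w_2\le w\le w_1$. This region contains the cube $[w_2,w_2+l]\times[-l/2,l/2]^5$ with $l=\frac23(w_1-w_2)$. Equation (3.6) requires $l\le\sqrt6\,\pi KL$, that is

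$$
\frac1{r_1}-\frac1{r_2}\le\frac{3\sqrt6\,\pi}{2}\,\frac{KL}{r_0^2}.\tag{3.9}
$$

### Summary of the result

For $p=2,3,4$, no AdS$_{p+1}$ solution contains a D$p$-brane with the usual near-brane metric, whatever the fluxes do. This remains true if $K$ grows as $r_1\to0$, provided it grows more slowly than $r_1^{-(5-p)/2}$. If the source is regularised in any way, its throat cannot extend below the radius set by (3.8).

## 4 Non-BPS solutions

Section 3 leaves open that the backreaction changes the near-brane exponents. We now close this possibility for D3-branes.

### 4.1 The smeared solution

The vacuum of [1, 3] is AdS$_4\times S^3\times S^3$ with $A=0$, a constant dilaton and $F_1=F_5=0$. Both spheres have radius $a$, with $H$ along one and $F_3=e^{-\phi}\star_6H$ along the other. The equations of motion give

$$
e^{-\phi}|H|^2=e^\phi|F_3|^2=\rho=\frac4{a^2},\qquad L^2=\frac32a^2.\tag{4.1}
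$$

The tadpole $\left|\int H\wedge F_3\right|=16\pi^4a^4$ depends only on the flux quanta. Any localised version must therefore contain sources of non-zero D3 charge. This is the only property of the smeared solution that enters the proof.

### 4.2 Pointlike sources

Fix a closed oriented Riemannian five-manifold $X$. For a source at a smooth point $X=S^5$, and other choices describe the tips of cones. A *shell* is a regular region $\Omega\cong(0,3)\times X$, on which we use the reference metric $g_0=dt^2+ds_X^2$. The D3 charge it encloses is

$$
Q(\Omega)=\int_1^2dt\int_{\{t\}\times X}F.\tag{4.2}
$$

We call the shell *$K$-round* if, for some length $b$,

$$
K^{-2}b^2g_0\le\bar g\le K^2b^2g_0.\tag{4.3}
$$

We call a source *pointlike* if it is enclosed by an infinite sequence of disjoint $K$-round shells $\Omega_k$ that shrink onto it. The constant $K$ may be arbitrarily large but is the same for all shells. The sizes $b_k$ are unrestricted. The charge of the source is $\lim_kQ(\Omega_k)$. When the Bianchi identity holds as an equation for distributions, Stokes' theorem identifies this limit with the coefficient of the delta function.

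To see what the definition covers, write the metric as $e^{2A}ds^2_{AdS_4}+e^{2B}d\hat s_6^2$. Suppose that $d\hat s^2_6$ is bounded above and below by multiples of the flat metric near $r=0$. Suppose also that $e^{B-A}$ lies within constant factors of $r^\gamma|\ln r|^\delta$, for any real $\gamma$ and $\delta$. Then the source is pointlike, with $t=-\ln r$ up to a shift. The usual D3-brane is the case $\gamma=-2$, $\delta=0$. No condition is placed on $A$ itself or on any derivative.

### 4.3 The obstruction to localisation

Consider one $K$-round shell. From now on $C$ denotes constants that depend only on $K$ and $X$.

First we bound the size of the shell. Fix a cube in $(0,3)\times X$, and let $c_0$ be the smallest $g_0$-distance between its opposite faces. By (4.3) we have $\ell_i\ge c_0b/K$, so (3.6) gives

$$
b\le\frac{\sqrt6\,\pi K}{c_0}\,L.\tag{4.4}
$$

Next we bound the warp factor. In the rest of this subsection, norms, derivatives and integrals refer to $g'=\bar g/b^2$. Equation (2.6) implies

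$$
\nabla^2u+\lambda u\ge\frac{2}{b^8}|F|^2+\frac{u^{1/2}}{b^4}\left(e^{-\phi}|H|^2+e^\phi|F_3|^2\right)\ge0,\qquad\lambda=\frac{24b^2}{L^2}.\tag{4.5}
$$

By (4.3), the operator $\sqrt{g'}\,\nabla^2$ is uniformly elliptic and of divergence form. By (4.4), $\lambda\le C$. This is the step that needs the cube inequality.

We can now use the local boundedness theorem of De Giorgi and Moser [16, Theorem 4.1]. It states that if $u\ge0$ satisfies $\partial_i(a^{ij}\partial_ju)+cu\ge0$ on a ball, then the supremum of $u$ on a smaller concentric ball is at most a constant times $\int u$. The constant depends only on the dimension, the two radii, the ellipticity bounds of $a^{ij}$ and $\sup|c|$. In particular it does not involve derivatives of $a^{ij}$. Applying this in finitely many fixed charts gives

$$
\sup_{1/2\le t\le5/2}u\le CU,\qquad U\equiv\int_\Omega u=\frac{V(\Omega)}{b^6}.\tag{4.6}
$$

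Choose a smooth cutoff $0\le\chi(t)\le1$ that equals one on $[1,2]$ and vanishes outside $[\frac12,\frac52]$. Multiplying $\nabla^2u+\lambda u\ge0$ by $\chi^2u$ and integrating by parts, we find

$$
\int\chi^2(\partial u)^2\le\int\left(4(\partial\chi)^2+2\lambda\chi^2\right)u^2\le CU^2.\tag{4.7}
$$

Finally we bound the flux. Multiplying the left hand side of (4.5) by $\chi^2$ and using (4.7),

$$
\int\chi^2\left(\nabla^2u+\lambda u\right)\le2\int\chi|\partial\chi||\partial u|+\lambda U\le CU.\tag{4.8}
$$

Comparison with the right hand side of (4.5) shows that $\int\chi^2|F|^2\le Cb^8U=Cb^2V(\Omega)$. By Cauchy–Schwarz and (4.3), $Q(\Omega)^2\le C\int\chi^2|F|^2$. Using (4.4) once more, we arrive at

$$
\boxed{\ Q(\Omega)^2\le C\,L^2\,V(\Omega)\ }\tag{4.9}
$$

The shells around a pointlike source are disjoint. If $V$ denotes (2.3) for a region that contains them all, then

$$
\sum_kQ(\Omega_k)^2\le CL^2V.\tag{4.10}
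$$

When $V$ is finite the sum converges, so $Q(\Omega_k)\to0$ and the source has no D3 charge.

One might try to hide a stack of branes behind a singular cloud of three-form flux, so that $Q(\Omega_k)\to0$ while the Page charge stays non-zero. This also fails, under an additional assumption. Take $X=S^5$ and no further sources near the point. Assume that $A$ and the axio-dilaton $\tau$ vary by at most a fixed amount on each shell, with $\tau$ measured in the hyperbolic metric. Our constants may now depend on this amount.

On a given shell, an $SL(2,\mathbb R)$ transformation brings $\tau$ within a bounded distance of $i$. Since now $u\ge U/C$, equations (4.5) and (4.8) bound the closed forms $H$ and $\hat F_3=F_3+C_0H$ by

$$
\int\chi^2\left(|H|^2+|\hat F_3|^2\right)\le Cb^4U^{1/2}\le CL\sqrt{V(\Omega)}.\tag{4.11}
$$

On $[1,2]\times S^5$, Hodge theory for the fixed metric $g_0$ provides a potential $B_2$ with $dB_2=H$ and $\|B_2\|_{L^2}\le C\|H\|_{L^2}$. The Page charge $P=\int_{S^5}(F-B_2\wedge\hat F_3)$ is gauge invariant, $SL(2,\mathbb R)$ invariant and the same on all shells. Averaging it over $1\le t\le2$ and using (4.9) and (4.11) gives $|P|\le CL\sqrt{V(\Omega_k)}$ for every $k$. Hence $P=0$ when $V$ is finite.

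### 4.4 Arbitrary warping

In the BPS solutions of [1, 2], a source is a point of the unwarped metric $\tilde g$, defined by

$$
ds^2_{10}=Z^{-1/2}ds^2_4+Z^{1/2}\tilde g_{ij}\,dy^idy^j,\qquad Z=e^{-4A}.\tag{4.12}
$$

Since $\bar g=Z\tilde g$, a warp factor with very strong angular dependence could violate (4.3) even when $\tilde g$ is smooth. We treat this case by a separate argument. Consider a shell on which, for some length $r$,

$$
K^{-2}r^2g_0\le\tilde g\le K^2r^2g_0,\qquad\tilde R\le\frac K{r^2},\qquad|\tilde\nabla^2t|\le\frac K{r^2}.\tag{4.13}
$$

If $\tilde g$ is $C^2$ at the source, or is a cone there, such shells exist for all small $r$ with a common $K$.

From (2.4) one finds

$$
E=-\frac{\tilde\nabla^2\ln Z}{4Z},\qquad Z^{1/2}R_{10}=\tilde R-\frac{12Z}{L^2}-\frac{\tilde\nabla^2Z}{2Z}.\tag{4.14}
$$

We now use the metric $\tilde g/r^2$ and set $\zeta=r^2Z/L^2$ and $F'=F/(L^2r^2)$. Equations (2.7) and (2.6) then give, respectively,

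$$
-\frac{\nabla^2\zeta}{\zeta}\ge24\zeta-2K,\qquad-\nabla^2\ln\zeta\ge-12\zeta+\frac{|F'|^2}{\zeta^2}.\tag{4.15}
$$

Multiply the first inequality by $\chi^4\zeta$ and integrate by parts twice:

$$
24\int\chi^4\zeta^2\le\int\zeta\left(2K\chi^4-\nabla^2\chi^4\right)\le C\int\chi^2\zeta\le C\left(\int\chi^4\zeta^2\right)^{1/2}.\tag{4.16}
$$

Thus $\int\chi^4\zeta^2\le C$. Next add the two inequalities in (4.15), multiply by $\chi^2$ and drop the positive term $12\zeta$:

$$
\int\chi^2\frac{|F'|^2}{\zeta^2}\le\int\left(4\chi\,\partial\chi\cdot\partial\ln\zeta-\chi^2(\partial\ln\zeta)^2+2K\chi^2\right)\le\int\left(4(\partial\chi)^2+2K\chi^2\right).\tag{4.17}
$$

Cauchy–Schwarz applied to these two bounds gives $\int\chi^3|F'|\le C$, that is

$$
\boxed{\ |Q(\Omega)|\le C\,L^2r^2\ }\tag{4.18}
$$

The charge vanishes as $r\to0$. Here we assumed nothing about $Z$ or about the Planck mass.

### Summary of the result

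In an AdS₄ solution of type IIB supergravity, an isolated source has zero D3 charge in each of the following cases:

- It is pointlike in the sense of section 4.2, and a neighbourhood of it contributes a finite amount to the Planck mass.
- The unwarped metric is $C^2$ or conical at the source, with any warp factor.

In both cases the fluxes and the axio-dilaton are arbitrary, and no symmetry of the internal space is needed. The tadpole of the smeared solution (4.1) therefore cannot be cancelled by any finite set of such sources. The same holds for anti-D3-branes with ISD flux, and for every other AdS₄ vacuum supported by smeared D3-branes.

## 5 Some simple examples

Known solutions allow us to check the bounds and to see which hypotheses are needed.

### 5.1 AdS₅ × S⁵

In AdS₄ slicing, AdS$_5\times S^5$ with radius $r_0$ has

$$
\bar g=L^2\left(d\theta^2+\sin^2\theta\,d\Omega_5^2\right),\qquad e^A=\frac{r_0}{L\sin\theta}.\tag{5.1}
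$$

With $w=r_0^2/r=2L\tan(\theta/2)$, this becomes $\bar g=(1+w^2/4L^2)^{-2}(dw^2+w^2d\Omega_5^2)$. It satisfies (3.7) with $K=2$ down to $r_1=r_0^2/2L$. The dependence of (3.9) on $r_0$ and $L$ is therefore optimal.

### 5.2 Linear dilaton solutions

Take $\bar g=dx^2+b^2d\Omega^2_{8-p}$, with $A$ and $\phi$ linear in $x$. Let the only flux be a constant multiple $F_{8-p}$ of the volume form of the sphere, and require $\mathcal F=e^{2A+\frac{p-3}{2}\phi}|F_{8-p}|^2$ to be constant. The form equations hold trivially. The Einstein equations and the dilaton equation $\nabla^2\phi=\frac{p-3}{4}e^{\frac{p-3}{2}\phi}|F_{8-p}|^2$ reduce to

$$
8A'^2-\Lambda=\tfrac12\phi'^2=\tfrac{7-p}{16}\mathcal F,\qquad\frac{7-p}{b^2}=\Lambda+\tfrac12\mathcal F,\qquad8A'\phi'=\tfrac{p-3}{4}\mathcal F.\tag{5.2}
$$

For $p\le4$ they are solved by $\phi=kx$ and

$$
A=\frac{(p-3)kx}{4(7-p)},\qquad\Lambda=-\frac{4(5-p)k^2}{(7-p)^2},\qquad b^2=\frac{(7-p)^3}{8k^2},\qquad\mathcal F=\frac{8k^2}{7-p}.\tag{5.3}
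$$

Each end of the cylinder is enclosed by infinitely many congruent shells with the same non-zero charge.

For $p=3$ this is the critical Janus solution [17]. On every shell, $Q^2$ and $L^2V$ are fixed multiples of $b^8$, and the total $V$ diverges. So (4.9) is saturated up to a constant, and the finiteness of the Planck mass cannot be dropped in section 4.3.

For $p=2$ and $p=4$, the factor $e^{8A}$ decays exponentially at one end. That end is a charged pointlike source with finite $V$ and non-standard exponents. For $p=4$ it lifts to a cusp of the eleven-dimensional solution AdS$_5\times H^2\times S^4$. Some condition on the profile, such as (3.7), is thus necessary for these two values of $p$.

### 5.3 Five-branes and six-branes

For $p\ge5$, equation (3.8) places no lower bound on $r_1$. Pointlike sources do occur in these cases, with finite Planck mass. Examples are the five-brane poles of the AdS₆ solutions in [18] and the D6-branes of the AdS₇ solutions in [5]. Among $2\le p\le6$, the profile-independent result of section 4.3 therefore holds exactly for $p=3$.

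## 6 Discussion

We have shown that allowing general fluxes does not rescue the pointlike localisation of the non-BPS AdS₄ vacuum of [1]. Our proof does not use the attraction between branes and fluxes that motivated this expectation. It rests on the positivity of the energy density and the negative curvature of the worldvolume, so it applies to supersymmetric AdS₄ vacua as well. All the bounds become empty as $L\to\infty$, in agreement with the localised Minkowski solutions of [1, 2]. They also show why the D6-brane model is not a reliable guide to this question: its barred metric has finite size near the source, whereas that of a D3-brane contains arbitrarily large cubes.

The obstruction appears where supergravity can be trusted. The curvature radius of a D3-brane throat is $r_0$, which is large in string units for a large stack. For orientation, divide the charge of (4.1) among $N_s$ equal stacks, so that $r_0^4=4\pi a^4/N_s$, and insert the smeared value of $L$ in (3.9). This gives

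$$
\frac1{r_1}-\frac1{r_2}\le\frac{9\sqrt\pi}{4}\,\frac{K\sqrt{N_s}}{a}.\tag{6.1}
$$

This is only an estimate, since localisation may shift $L$. It suggests that for a few stacks the usual throat already fails at distances comparable to the size of the internal space.

The method also constrains flat worldvolumes. If $e^{2A}\varepsilon\ge c>0$ along a throat, then (2.5) supplies $\sigma=2c$ even for $L=\infty$, and the argument of section 3.2 applies. A divergence $e^{-\phi}|H|^2\sim e^{-2A}$, of the kind found for anti-D3-branes in [7], therefore cannot hold uniformly in the angles all the way down a standard throat.

We have not shown that the smeared vacuum lacks a counterpart in string theory. The charge may be carried by extended objects, such as the polarised five-branes anticipated in [8, 10], or it may pass through a finite throat into another region [11]. Singularities so anisotropic that they violate both (4.3) and (4.13) are not covered. Neither are orientifold planes, nor stacks too small to have a supergravity throat. Constructing a backreacted solution with polarised branes remains open. Any such solution must obey (3.9) and (4.9) outside its sources.
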